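\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\DeclareMathOperator{\Sper}{Sper}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Piecewise polynomials with symmetric walls]{On the Pierce--Birkhoff conjecture for walls with an infinitesimal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14P10, 13J30, 06F25, 32S25}

\begin{abstract}
Suppose that $f$ is a continuous piecewise polynomial function on $\RR^n$. The Pierce--Birkhoff conjecture asserts that $f$ is a supremum of infima of finitely many polynomials. It is true for $n\le 2$ and has recently been disproved for large $n$. We consider here the first open case, $n=3$. We prove the conjecture for $f$ when the surface bounding its pieces has, at each of its real points, a logarithmic vector field which is not nilpotent. This includes all locally weighted homogeneous surfaces, all Euler homogeneous surfaces and all surfaces of revolution, with no bound on degrees or multiplicities. In any number of variables, we prove the conjecture when the walls are invariant under a diagonal torus whose general orbits have codimension at most two. The conjecture for arbitrary walls in three variables is not settled here.
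\end{abstract}

\maketitle

\section{Introduction}

The functions which are obtained from polynomials by taking finite suprema and infima are continuous and piecewise polynomial. The question of the converse goes back to the work of Birkhoff and Pierce on lattice ordered rings (\cite{BP}), and was given its present form by Henriksen and Isbell (\cite{HI}). Mah\'e answered it positively in two variables (\cite{Ma1}). His theorem was extended by Delzell to ordered ground fields (\cite{D1}) and to real exponents (\cite{D2}).

In 1989 Madden showed that the problem is local on pairs of points $\alpha,\beta$ of the real spectrum, and is governed by their \textit{separating ideal} $\langle\alpha,\beta\rangle$ (\cite{Md}). This brought valuation theory into the subject. Lucas, Madden, Schaub and Spivakovsky reduced the problem to the \textit{connectedness conjecture}, which states that polynomials outside $\langle\alpha,\beta\rangle$ cannot disconnect $\alpha$ from $\beta$. They proved it when one of the points is monomial (\cite{LMSS1}), and they proved the Pierce--Birkhoff conjecture for regular rings of dimension two (\cite{LMSS2}; see also \cite{W}).

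In three variables, Mah\'e obtained a representation outside arbitrarily small neighborhoods of finitely many points (\cite{Ma2}). Lucas, Schaub and Spivakovsky treated the pairs whose separating ideal has height at most two, and the pairs of complexity at most one, that is, those for which the approximate roots involved are the coordinates and binomials in them (\cite{LSS}).

In an arbitrary number of variables, the conjecture was proved by Lai and Lim for partitions by hyperplanes (see the account in \cite{LLR}). It was then disproved by Lai, Lim and Ren (\cite{LLR}), who give a homogeneous counterexample in $30$ variables and report others in as few as five. The case of three variables remains open.

\medskip
Our results are stated in terms of the walls of the function. A function $f:\RR^n\to\RR$ is \textit{piecewise polynomial} if $\RR^n$ is covered by finitely many closed semialgebraic sets on each of which $f$ is a polynomial. A \textit{wall polynomial} for $f$ is a nonzero squarefree polynomial $g$ such that $f$ agrees with a polynomial $f_U$ on each connected component $U$ of $\{g\ne0\}$. Such a $g$ always exists, and we call its irreducible factors the \textit{walls}. We say that $f$ is \textit{sup-inf definable} on a set if
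$$
f=\sup_i\inf_j h_{ij}
$$
on that set, for a finite family of polynomials $h_{ij}$.

A polynomial vector field $\xi$ is \textit{logarithmic} for $g$ if $\xi(g)\in(g)$. We will call $p\in\RR^n$ a \textit{toral point} of $g$ if some logarithmic vector field vanishes at $p$ and has a linear part at $p$ which is not nilpotent. This depends only on the formal germ of the complex hypersurface $g=0$ at $p$ (Remark \ref{RemFormal}).

\begin{Theorem}\label{ThmA}
Suppose that $f$ is a piecewise polynomial function on $\RR^3$, with wall polynomial $g$. Then $f$ is sup-inf definable in a neighborhood of every toral point of $g$. If all real zeros of $g$ are toral points, then $f$ is sup-inf definable on $\RR^3$.
\end{Theorem}

The hypothesis holds at $p$ if $g$ belongs to its Jacobian ideal in the local ring of $p$. In particular, it holds at every singularity which is weighted homogeneous in some local coordinates, whether or not it is isolated. The symmetry is needed only formally and may change from point to point. No symmetry is asked of the polynomials $f_U$, and there is no restriction on the complexity of the pairs $\alpha,\beta$.

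Given a subspace $L$ of $\QQ^n$, we say that a polynomial or a formal series in $n$ variables is \textit{$L$-homogeneous} if the difference of any two of its exponents is in $L$.

\begin{Theorem}\label{ThmB}
Suppose that $L_1,\ldots,L_r$ are subspaces of $\QQ^n$ of dimension at most two whose sum is direct. Let $f$ be a piecewise polynomial function on $\RR^n$, each of whose walls is $L_k$-homogeneous for some $k$. Then $f$ is sup-inf definable on $\RR^n$.
\end{Theorem}

When $r=1$, the hypothesis says that the walls are eigenfunctions of a diagonal torus of dimension at least $n-2$. For $n=2$ it is empty, and we recover the theorem of \cite{Ma1}. Both theorems are obtained by proving the connectedness conjecture for the polynomials in question.

We do not settle the conjecture in three variables. A surface singularity need not be a toral point, and we prove nothing new at points which are not. What Theorem \ref{ThmA} shows is that a counterexample would need a real singular point at which all logarithmic vector fields vanish and have nilpotent linear parts.

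\medskip
The paper is organized as follows. Sections \ref{SecSep} and \ref{SecMad} review separating ideals and the criterion of Madden, with proofs. The main construction is in Section \ref{SecCon}. We find a monomial $u$ on which $\alpha$ and $\beta$ can be made to agree, and we show that no homogeneous polynomial outside $\langle\alpha,\beta\rangle$ vanishes between them on the level set of $u$.

Fixing one coordinate in this way is the counterpart in the real spectrum of the cylindrical decomposition in \cite{Ma1}. The induction on the number of exponents comes from the classical proof of Descartes' rule by Rolle's theorem, and an argument of this kind is used in \cite{D2}. The binomials which produce $u$ are of the same kind as the first approximate roots of \cite{LMSS2}.

Theorem \ref{ThmB} is deduced in Section \ref{SecTor}. In Section \ref{SecComp} we prepare the passage to formal coordinates, and Theorem \ref{ThmA} is proved in Section \ref{SecThree}, where we also give examples.

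Throughout, $A=\RR[x_1,\ldots,x_n]$, and all real closed fields contain $\RR$. If $S$ is a semialgebraic subset of $\RR^n$ and $R$ is a real closed field, then $S_R$ is the subset of $R^n$ defined by the same formula. Over $R$, connected means semialgebraically connected. We refer to \cite{BCR} for the basic facts of semialgebraic geometry. In particular, the connected components of $S_R$ are the sets $\Omega_R$, where $\Omega$ runs over the components of $S$.

\section{Orderings and separating ideals}\label{SecSep}

A point $\alpha$ of the real spectrum $\Sper A$ is \textit{represented} by a point $a\in R^n$, with $R$ real closed. Two points represent the same $\alpha$ if they give the same sign to every element of $A$. We say that $\alpha$ \textit{lies in} a semialgebraic set $S$ if $a\in S_R$.

Let $\nu$ be the valuation of $R$ whose ring is the convex hull of $\RR$. Its residue field is $\RR$, and the elements of positive value (including $0$) are called infinitesimal. We write $\nu_\alpha(h)=\nu(h(a))$.

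The separating ideal $\langle\alpha,\beta\rangle$ is the ideal generated by the $h\in A$ such that $h(\alpha)\ge0$ and $h(\beta)\le0$. A polynomial outside this ideal has the same nonzero sign at $\alpha$ and $\beta$. The following properties are essentially due to Madden (\cite{Md}).

\begin{Lemma}\label{LemSep}
Let $J=\langle\alpha,\beta\rangle$.
\begin{enumerate}
\item[1)] If $h\in J$, there exists $H\in J$ with $H(\alpha)\ge|h(\alpha)|$ and $H(\beta)\le0$.
\item[2)] If $h\in J$ and $e\notin J$, then $\nu_\alpha(h)>\nu_\alpha(e)$ and $\nu_\beta(h)>\nu_\beta(e)$.
\item[3)] If $e\notin J$ and $h\in A$ satisfies $\nu_\alpha(h)>\nu_\alpha(e)$, then $\nu_\beta(h)>\nu_\beta(e)$.
\item[4)] If $J\ne A$, then $\sqrt J$ is a real prime ideal.
\end{enumerate}
\end{Lemma}

\begin{proof}
For 1), write $h=\sum\theta_ih_i$ with $h_i(\alpha)\ge0\ge h_i(\beta)$, and take $H=\sum(1+\theta_i^2)h_i$.

For 2), we may assume that $e$ is positive at both points. If $\nu_\alpha(h)\le\nu_\alpha(e)$, there is an integer $N>0$ such that $NH-e$ is nonnegative at $\alpha$. It is negative at $\beta$, so it is in $J$. Thus $e\in J$, a contradiction. The statement for $\beta$ follows by symmetry.

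For 3), let $c\in\RR$. The polynomial $e+ch$ has the same value and sign as $e$ at $\alpha$. By 2) it is not in $J$, so it has the same sign as $e$ at $\beta$. Since $c$ is arbitrary, $h(\beta)/e(\beta)$ is infinitesimal.

By 2), if $h\in J$ and $|e(\alpha)|\le|h(\alpha)|$ then $e\in J$. The same then holds for $\sqrt J$. Statement 4) follows by applying this to the inequalities $\min(e_1^2,e_2^2)\le|e_1e_2|$ and $e_1^2\le\sum e_i^2$ at $\alpha$.
\end{proof}

We will say that $h_1,\ldots,h_s\in A$ \textit{do not disconnect} $\alpha$ and $\beta$ if these two points lie in the same connected component of $\{h_1\cdots h_s\ne0\}$. We need one result from the theory of approximate roots.

\begin{Theorem}[{\cite[Sections 2 and 3]{LSS}}]\label{ThmLSS}
Suppose that $\sqrt{\langle\alpha,\beta\rangle}$ is a prime ideal of $A$ of height at most two. Then finitely many elements of $A\setminus\langle\alpha,\beta\rangle$ do not disconnect $\alpha$ and $\beta$.
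\end{Theorem}

\section{The criterion of Madden}\label{SecMad}

The next proposition combines the criterion of \cite{Md} with the reduction to connectedness of \cite{LMSS1}. We include the proof, since we need a form which involves only the walls of a given function.

\begin{Proposition}\label{PropMad}
Suppose that $f$ is piecewise polynomial, with walls $g_1,\ldots,g_s$. Let $X\subset\Sper A$ be closed in the constructible topology. Suppose that for all $\alpha,\beta\in X$, the walls which are not in $\langle\alpha,\beta\rangle$ do not disconnect $\alpha$ and $\beta$. Then $f$ is sup-inf definable on a semialgebraic set in which all points of $X$ lie.
\end{Proposition}

\begin{proof}
Let $g=g_1\cdots g_s$. Fix $\alpha,\beta\in X$ and set $J=\langle\alpha,\beta\rangle$. Let $\Omega$ be the component in which $\alpha$ and $\beta$ lie of the set where no $g_j\notin J$ vanishes. Choose components $U$ and $V$ of $\{g\ne0\}$ such that $\alpha$ lies in $\overline U$ and $\beta$ lies in $\overline V$. Since $\Omega$ is open, it meets both $U$ and $V$. We first show that
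\begin{equation}\label{eqJump}
f_U-f_V\in J.
\end{equation}

As $g$ is squarefree, the set $Z$ where $g$ and its gradient vanish has dimension at most $n-2$. Thus $\Omega\setminus Z$ is connected. At a zero of $g$ in $\Omega\setminus Z$ exactly one wall $g_j$ vanishes, and $g_j\in J$. The zero set of $g$ is there a smooth hypersurface, on which the polynomials giving $f$ on its two sides agree. Their difference is therefore divisible by the irreducible polynomial $g_j$. So the class modulo $J$ of the polynomial giving $f$ extends to a locally constant function on $\Omega\setminus Z$, and (\ref{eqJump}) follows.

Apply 1) of Lemma \ref{LemSep} to $f_U-f_V$, and set $h_{\alpha\beta}=f_V+H$. Then $\alpha$ lies in $\{h_{\alpha\beta}\ge f\}$ and $\beta$ lies in $\{h_{\alpha\beta}\le f\}$.

The space $X$ is compact in the constructible topology. For fixed $\alpha$, there is thus an infimum $h_\alpha$ of finitely many $h_{\alpha\beta}$ such that $h_\alpha\le f$ at all points of $X$, with equality at $\alpha$. By compactness again, a supremum of finitely many $h_\alpha$ is equal to $f$ at all points of $X$.
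\end{proof}

\section{A construction of connected sets}\label{SecCon}

In this section we fix $\alpha,\beta\in\Sper A$ and set $J=\langle\alpha,\beta\rangle$.

\begin{Theorem}\label{ThmCon}
Suppose that $L\subset\QQ^n$ has dimension at most two, and that $h_1,\ldots,h_s$ are $L$-homogeneous polynomials which are not in $J$. Then there is a Laurent monomial $u$ in the variables which are not in $J$ with the following properties.
\begin{enumerate}
\item[1)] Either $u=1$, or there exists $c\in\RR$ such that $u(\alpha)-c$ and $u(\beta)-c$ are nonzero infinitesimals of the same sign.
\item[2)] Suppose that $a,b\in R^n$ represent $\alpha,\beta$ in one real closed field $R$, and that $u(a)=u(b)$. Then there is a closed, bounded and connected semialgebraic set $T\subset R^n$, containing $a$ and $b$, on which no $h_j$ vanishes.
\end{enumerate}
Further, $T$ can be chosen so that for all $q\in T$ and all $i$, the coordinate $q_i$ is in the convex hull of $\{0,a_i,b_i\}$, and is between $a_i$ and $b_i$ if $x_i\notin J$.
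\end{Theorem}

We first establish three lemmas. The first one removes the variables which are in $J$. For a point $q$, let $q^0$ be the point obtained by setting these coordinates equal to zero. For a polynomial $h$, let $h^0(q)=h(q^0)$.

\begin{Lemma}\label{LemDrop}
Suppose that $h\notin J$ and that $a$ represents $\alpha$ or $\beta$. Then $h^0\notin J$, and $h$ has no zero on the line segment from $a$ to $a^0$.
\end{Lemma}

\begin{proof}
Write $h=h^0+\sum_{k\ge1}h^{(k)}$, where $h^{(k)}$ is homogeneous of degree $k$ in the variables which are in $J$. Each $h^{(k)}$ is in $J$, so $h^0\notin J$. The values of $h$ on the segment are
$$
h^0(a)+\sum_{k\ge1}t^kh^{(k)}(a),\qquad 0\le t\le1.
$$
They are nonzero, since each $h^{(k)}(a)/h^0(a)$ is infinitesimal by 2) of Lemma \ref{LemSep}.
\end{proof}

\begin{Remark}\label{RemDrop}
The separating ideal of the restrictions of $\alpha$ and $\beta$ to the remaining variables is contained in $J$. Thus it contains neither these variables nor $h^0$. If $h$ is $L$-homogeneous, then $h^0$ is homogeneous for the intersection of $L$ with the corresponding coordinate subspace. Changing the signs of variables preserves homogeneity, and makes the remaining variables positive at both points.
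\end{Remark}

\begin{Lemma}\label{LemMon}
Suppose that all variables are positive at $\alpha$ and $\beta$, and that $h\notin J$. Let $m_1,\ldots,m_t$ be the monomials of $h$, with $\nu_\alpha(m_1)$ minimal. Then one of the following holds.
\begin{enumerate}
\item[1)] There exist $l\ne1$ and $c\in\RR$ such that the values of $m_l/m_1-c$ at $\alpha$ and $\beta$ are nonzero infinitesimals of the same sign.
\item[2)] There exist $c_1,\ldots,c_t\in\RR$ such that each $m_l/m_1-c_l$ is infinitesimal at $\alpha$ and at $\beta$, and $\nu_\alpha(h)=\nu_\alpha(m_1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have that $\nu_\alpha(m_1)\le\nu_\alpha(h)$, so $m_1\notin J$ by 2) of Lemma \ref{LemSep}. Suppose that $\nu_\alpha(m_l)>\nu_\alpha(m_1)$ for some $l$. By 3) of that lemma the same inequality holds at $\beta$, and we have 1) with $c=0$.

Now suppose that all the $m_l$ have the same value at $\alpha$. Let $c_l\in\RR$ be the residue of $m_l/m_1$ at $\alpha$, and set
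$$
\varphi_l=m_l-c_lm_1.
$$
Then $\varphi_l/m_1$ is infinitesimal at $\alpha$, and so also at $\beta$ by 3) of Lemma \ref{LemSep}. There is an expansion
$$
h=d_1m_1+\sum_{l\ge2}d_l\varphi_l
$$
with $d_l\in\RR$. If $d_1\ne0$, we have 2). If $d_1=0$, then some $\varphi_l$ with $l\ge2$ is not in $J$. It has the same nonzero sign at $\alpha$ and $\beta$, and we have 1) with $c=c_l$.
\end{proof}

\begin{Lemma}\label{LemRolle}
Suppose that $\lambda,\mu\in\ZZ^n$ are linearly independent, and let $v=x^\lambda$ and $w=x^\mu$. Suppose that $a,b\in R^n$ have positive coordinates, represent $\alpha,\beta$, and satisfy $v(a)=v(b)$. Let $h\in A\setminus J$ be of the form $h=m\,\tilde h(v,w)$, where $m$ is a monomial and $\tilde h$ is a real Laurent polynomial. Then $\tilde h(v(a),t)\ne0$ for all $t\in R$ between $w(a)$ and $w(b)$.
\end{Lemma}

\begin{proof}
Since $h\notin J$, the function $\tilde h(v(a),t)$ has the same nonzero sign at the two ends of the interval. We argue by induction on the number of distinct exponents of $w$ in $\tilde h$. If there is only one, this function is a nonzero constant times a power of $t$, and there is nothing to prove.

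Otherwise, let $k\ne k'$ be two of these exponents. For an integer $i$, set
$$
\tilde h_i=w\frac{\partial\tilde h}{\partial w}-i\tilde h,\qquad h_i=m\,\tilde h_i(v,w).
$$
The monomials of $h_i$ are among those of $h$, so $h_i\in A$. We have that
$$
h_k-h_{k'}=(k'-k)h\notin J.
$$
After possibly exchanging $k$ and $k'$, we thus have $h_k\notin J$. The exponent $k$ no longer occurs in $\tilde h_k$, so by induction $\tilde h_k(v(a),t)$ has no zero on the interval. Now
$$
\frac{d}{dt}\left(t^{-k}\tilde h(v(a),t)\right)=t^{-k-1}\tilde h_k(v(a),t).
$$
Thus $t^{-k}\tilde h(v(a),t)$ is monotone on the interval. As it has the same nonzero sign at both ends, it has no zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCon}]
By Lemma \ref{LemDrop}, it is enough to connect $a^0$ to $b^0$ in the subspace of the variables which are not in $J$, and then to add two line segments. By Remark \ref{RemDrop}, we may thus assume that no variable is in $J$ and that all variables are positive at $\alpha$ and $\beta$.

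Let $M\subset\ZZ^n$ be a finite set which contains the standard basis, and contains all differences of two exponents of $h_j$ for each $j$. For points $a,b$ with positive coordinates, define
$$
T(a,b)=\{q\in R_{>0}^n\mid q^\kappa\mbox{ is between }a^\kappa\mbox{ and }b^\kappa\mbox{ for all }\kappa\in M\}.
$$
This set is closed and bounded, contains $a$ and $b$, and has the required property on coordinates. If $R=\RR$, it is convex in logarithmic coordinates, and so is connected. These sets form a semialgebraic family defined over $\RR$, so by semialgebraic triviality (\cite[Section 9.3]{BCR}) they are connected over every $R$. We will take $T=T(a,b)$.

First suppose that 2) of Lemma \ref{LemMon} holds for every $h_j$, and set $u=1$. With the notation of that lemma, $m_l/m_1-c_l$ is infinitesimal at every point of $T(a,b)$. Thus $h_j/m_1$ has at every such point the same residue as at $a$, and this residue is not zero.

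Now suppose that 1) of Lemma \ref{LemMon} holds for some $h_j$, and let $u$ be the resulting quotient $m_l/m_1$. Write $u=v^e$ with $e>0$ and $v=x^\lambda$, where $\lambda$ is a primitive vector of $L\cap\ZZ^n$. Add $\lambda$ to $M$. If $u(a)=u(b)$, then $v(a)=v(b)$, and $v$ is constant on $T(a,b)$.

If $L$ has dimension one, each $h_j$ is on $T(a,b)$ a nonzero constant times a monomial. If $L$ has dimension two, complete $\lambda$ to a basis $\lambda,\mu$ of $L\cap\ZZ^n$, and add $\mu$ to $M$. Then no $h_j$ vanishes on $T(a,b)$, by Lemma \ref{LemRolle}.
\end{proof}

\section{When the walls are homogeneous for a large torus}\label{SecTor}

\begin{Theorem}\label{ThmTor}
Let $L_1,\ldots,L_r$ be as in Theorem \ref{ThmB}, and let $\alpha,\beta\in\Sper A$. Suppose that $h_1,\ldots,h_s$ are not in $\langle\alpha,\beta\rangle$, and that each $h_j$ is $L_k$-homogeneous for some $k$. Then $h_1,\ldots,h_s$ do not disconnect $\alpha$ and $\beta$.
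\end{Theorem}

\begin{proof}
By Lemma \ref{LemDrop} and Remark \ref{RemDrop}, we may assume that no variable is in $\langle\alpha,\beta\rangle$ and that all variables are positive at $\alpha$ and $\beta$. Let $S_k$ be the subset of $\RR_{>0}^n$ where none of the $L_k$-homogeneous $h_j$ vanishes.

Fix $k$, and let $u$ be given by Theorem \ref{ThmCon} for these polynomials. If $u\ne1$, then by 1) of that theorem $\alpha$ and $\beta$ induce the same ordering of the field $\RR(u)$. Two real closed extensions of an ordered field embed over it in a common real closed field. Thus, whether or not $u=1$, we can represent $\alpha$ and $\beta$ by points $a,b\in R^n$ with $u(a)=u(b)$. The set $T$ of Theorem \ref{ThmCon} is contained in $(S_k)_R$. So $\alpha$ and $\beta$ lie in the same component of $S_k$.

Choose a basis of each lattice $L_k\cap\ZZ^n$, and complete their union to a basis of $\QQ^n$ consisting of integer vectors. The corresponding monomials define a semialgebraic homeomorphism of $\RR_{>0}^n$ onto itself. In these coordinates, $S_k$ is the inverse image of a subset $S_k'$ of $\RR_{>0}^{\dim L_k}$, and
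$$
S_1\cap\cdots\cap S_r=S_1'\times\cdots\times S_r'\times\RR_{>0}^{\,n-\sum\dim L_k}.
$$
The projections of $\alpha$ and $\beta$ lie in the same component of each factor. Thus $\alpha$ and $\beta$ lie in the same component of the product, on which no $h_j$ vanishes.
\end{proof}

Theorem \ref{ThmB} follows from Theorem \ref{ThmTor} and Proposition \ref{PropMad}, with $X=\Sper A$.

\begin{Example}
Suppose that $g\in\RR[x,y,z]$ is homogeneous for a nonzero vector of integer weights, of arbitrary signs, and that $\Omega$ is a connected component of $\{g\ne0\}$. Then the function which is equal to $g$ on $\Omega$ and to $0$ elsewhere is sup-inf definable on $\RR^3$. The same holds on $\RR^4$ for a polynomial $g(x_1,x_2,y_1,y_2)$ which is homogeneous in $x$ and in $y$ separately.
\end{Example}

Indeed, the irreducible factors of $g$ are homogeneous for the same grading, so Theorem \ref{ThmB} applies with $r=1$.

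\section{Completion and logarithmic vector fields}\label{SecComp}

From now on $n=3$. Let $\mathfrak m=(x_1,x_2,x_3)$, and let $\hat A=\RR[[x_1,x_2,x_3]]$, with maximal ideal $\hat{\mathfrak m}$. The following lemma is a real form of the classical Poincar\'e--Dulac normalization, as it is used by Saito in \cite{S}.

\begin{Lemma}\label{LemNF}
Suppose that the origin is a toral point of a squarefree polynomial $g$, with irreducible factors $g_1,\ldots,g_s$. Then there are formal coordinates $y_1,y_2,y_3$ of $\hat A$ and units $\varepsilon_j\in\hat A$ such that one of the following holds.
\begin{enumerate}
\item[1)] There is a subspace $L\subset\QQ^3$ of dimension at most two such that $g_j=\varepsilon_jh_j(y_1,y_2,y_3)$ for all $j$, where $h_j$ is an $L$-homogeneous series.
\item[2)] For all $j$, we have $g_j=\varepsilon_jh_j(y_1^2+y_2^2,y_3)$, where $h_j$ is a series in two variables.
\end{enumerate}
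\end{Lemma}

\begin{proof}
Let $\xi$ be a logarithmic vector field which vanishes at the origin, and whose linear part is not nilpotent. Since the $g_j$ are pairwise coprime, $\xi(g_j)\in(g_j)$ for all $j$.

On each finite dimensional algebra $\hat A/\hat{\mathfrak m}^k$, the semisimple part of $\xi$ is a derivation and is a polynomial in $\xi$. These derivations are compatible, and define a derivation $\sigma$ of $\hat A$. Ideals of $\hat A$ are closed, so $\sigma$ preserves each $g_j\hat A$.

By semisimplicity, the surjections $\hat{\mathfrak m}/\hat{\mathfrak m}^{k+1}\to\hat{\mathfrak m}/\hat{\mathfrak m}^k$ have $\sigma$-equivariant sections. Passing to the limit, we find a $\sigma$-stable complement $E$ of $\hat{\mathfrak m}^2$ in $\hat{\mathfrak m}$. Every basis of $E$ is a system of formal coordinates. The eigenvalues $\rho_1,\rho_2,\rho_3$ of $\sigma$ on $E$ are not all zero.

Expand $g_j$ in a basis of eigenvectors of $E\otimes\CC$, and let $g_{j,\rho}$ be the sum of the terms on which $\sigma$ has eigenvalue $\rho$. Modulo any power of $\hat{\mathfrak m}$, the series $g_{j,\rho}$ is obtained from $g_j$ by applying a polynomial in $\sigma$. Thus $g_j$ divides $g_{j,\rho}$ in $\hat A\otimes\CC$.

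Choose $\rho$ so that $g_{j,\rho}$ has the same order as $g_j$. Then $g_{j,\rho}$ is a unit times $g_j$. The number $\rho$ is the eigenvalue of $\sigma$ on the real line $g_j\hat A/g_j\hat{\mathfrak m}$, so it is real. Thus $g_{j,\rho}$ is fixed by complex conjugation, and $g_j=\varepsilon_jg_{j,\rho}$ with $\varepsilon_j$ a unit of $\hat A$.

If the $\rho_i$ are real, take for $y$ a basis of eigenvectors of $E$. We obtain 1), with
$$
L=\{\kappa\in\QQ^3\mid \rho_1\kappa_1+\rho_2\kappa_2+\rho_3\kappa_3=0\}.
$$
Otherwise, we may assume that $\rho_2=\overline{\rho_1}\ne\rho_1$ and that $\rho_3$ is real. Choose a basis $y$ of $E$ such that $y_1+iy_2$, $y_1-iy_2$ and $y_3$ are eigenvectors for $\rho_1,\rho_2,\rho_3$. A monomial in these three has a real eigenvalue only if its first two exponents are equal. This gives 2).
\end{proof}

\begin{Remark}\label{RemFormal}
The origin is a toral point of $g$ as soon as there is a derivation of $\CC[[x_1,x_2,x_3]]$ which preserves $(g)$, vanishes at the origin, and has a linear part which is not nilpotent.
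\end{Remark}

Indeed, by flatness such a derivation is a combination, with coefficients in $\CC[[x_1,x_2,x_3]]$, of real polynomial logarithmic vector fields which vanish at the origin. The linear parts of the latter form a real vector space. If all of its elements are nilpotent, then so are all elements of its complexification.

In order to evaluate formal series, we replace a pair of orderings by a pair of arcs.

\begin{Lemma}\label{LemArc}
Suppose that $J=\langle\alpha,\beta\rangle$ is $\mathfrak m$-primary, and that $\alpha$ and $\beta$ lie in semialgebraic sets $P$ and $Q$ respectively. Then there exist $a,b\in(\tau\RR[[\tau]])^3$ with the following properties, where $\tau$ is a positive infinitesimal.
\begin{enumerate}
\item[1)] The point $a$ lies in $P$ and the point $b$ lies in $Q$.
\item[2)] If $h\in\hat A\setminus J\hat A$, then $h(a)$ and $h(b)$ have the same nonzero sign, and this sign depends only on the class of $h$ modulo $J\hat A$.
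\end{enumerate}
\end{Lemma}

\begin{proof}
By 2) of Lemma \ref{LemSep}, $\nu_\alpha$ is constant on each nonzero class modulo $J$. It thus defines a filtration of the finite dimensional space $A/J=\hat A/J\hat A$. The nonzero graded pieces have dimension one, since the residue field of $\nu$ is $\RR$. So there are $e_1,\ldots,e_N\in A$, positive at $\alpha$, whose classes form a basis of $A/J$, such that
$$
\nu_\alpha(e_1)<\cdots<\nu_\alpha(e_N).
$$
By Lemma \ref{LemSep}, the same signs and inequalities hold at $\beta$. By the same lemma, generators $k_1,\ldots,k_t$ of $J$ have larger value than $e_N$ at both points. Also, the $x_i$ are infinitesimal at both points, since $J$ contains a power of $\mathfrak m$ and does not contain $1$.

Consider the semialgebraic set of pairs $(q,\epsilon)\in P\times\RR_{>0}$ such that
$$
|q|<\epsilon,\qquad e_j(q)>0,\qquad e_{j+1}(q)<\epsilon\, e_j(q),\qquad |k_l(q)|<\epsilon\, e_N(q)
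$$
for all relevant $j$ and $l$. For every real $\epsilon>0$ these conditions hold at $\alpha$, and so they hold at some real point. Thus $(0,0)$ is in the closure of this set. The Nash curve selection lemma (\cite[Section 8.1]{BCR}) gives a point $a\in(\tau\RR[[\tau]])^3$ which lies in $P$, at which the $e_j$ are positive, and at which all $e_{j+1}/e_j$ and $k_l/e_N$ are infinitesimal. We obtain $b$ from $Q$ in the same way.

Every $h\in\hat A$ has an expression $h=\sum c_je_j+\sum\theta_lk_l$, with $\theta_l\in\hat A$ and with $c_j\in\RR$ determined by the class of $h$. If $h\notin J\hat A$, then $h(a)$ and $h(b)$ both have the sign of the first nonzero $c_j$.
\end{proof}

\section{The case of three variables}\label{SecThree}

\begin{Theorem}\label{ThmThree}
Suppose that $g\in\RR[x_1,x_2,x_3]$ is squarefree, and that the origin is a toral point of $g$. Suppose that $J=\langle\alpha,\beta\rangle$ is $\mathfrak m$-primary. Then the irreducible factors of $g$ which are not in $J$ do not disconnect $\alpha$ and $\beta$.
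\end{Theorem}

\begin{proof}
Let $g_1,\ldots,g_s$ be these factors, and set $S=\{g_1\cdots g_s\ne0\}$. Let $P$ and $Q$ be the components of $S$ in which $\alpha$ and $\beta$ lie, and let $a,b$ be given by Lemma \ref{LemArc}. We must show that $P=Q$.

Let $R$ be the real closed field of formal Puiseux series in $\tau$ over $\RR$, so that $\nu$ is the order in $\tau$. A real formal power series can be evaluated at any point whose coordinates are infinitesimal elements of $R$.

Apply Lemma \ref{LemNF}. In case 1), set $z=(y_1,y_2,y_3)$. In case 2), set $z=(y_1^2+y_2^2,y_3)$ and $L=\QQ^2$. In both cases $g_j=\varepsilon_jh_j(z)$, where $h_j$ is an $L$-homogeneous series and $\dim L\le2$.

Let $\mathfrak a=J\hat A\cap\RR[[z]]$. This ideal contains all monomials in $z$ of some degree $k$. It contains no $h_j$, since $J\hat A\cap A=J$. After changing signs, we may assume that each $h_j$ is positive at $z(a)$ and $z(b)$.

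\medskip
\textit{We first replace the series $h_j$ by polynomials.} Let $h_j'$ be the sum of the terms of $h_j$ of degree less than $k$. By Dickson's lemma, there are finitely many monomials $m_{j,l}$ of $h_j$, of degree at least $k$, such that
$$
h_j=h_j'+\sum_l\theta_{j,l}\,m_{j,l}\quad\mbox{with }\theta_{j,l}\in\RR[[z]].
$$
Choose a real number $C$ which is larger than all $|\theta_{j,l}(0)|$. For each choice of signs $\epsilon=(\epsilon_l)$, set
$$
h_{j,\epsilon}=h_j'+C\sum_l\epsilon_l\,m_{j,l}.
$$
These are $L$-homogeneous polynomials, and
\begin{equation}\label{eqMin}
h_j(q)\ge\min_\epsilon h_{j,\epsilon}(q)
\end{equation}
at every point $q$ with infinitesimal coordinates.

Since $h_{j,\epsilon}\equiv h_j$ modulo $\mathfrak a$, the $h_{j,\epsilon}$ are not in $\mathfrak a$. They are positive at $z(a)$ and $z(b)$ by 2) of Lemma \ref{LemArc}. The same statement shows that $\mathfrak a$ contains the separating ideal of the two points of $\Sper\RR[z]$ represented by $z(a)$ and $z(b)$. We may thus apply Theorem \ref{ThmCon} to these two points and to the polynomials $h_{j,\epsilon}$. Let $u$ be the resulting Laurent monomial.

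\medskip
\textit{We next arrange that $u(z(a))=u(z(b))$.} If $u\ne1$, then by 1) of Theorem \ref{ThmCon} we can write
$$
u(z(a))-c=\pm\phi(\tau)^d,\qquad u(z(b))-c=\pm\psi(\tau)^e,
$$
with the same sign. Here $d,e$ are positive integers, and $\phi,\psi\in\RR[[\tau]]$ have order one and positive leading coefficients. Let $\psi^{-1}$ be the inverse of $\psi$ under composition. Then $\tau'=\psi^{-1}(\phi(\tau)^{d/e})$ is a positive infinitesimal of $R$. Replacing $b(\tau)$ with $b(\tau')$ does not change the sign of any series at $b$, and gives the desired equality.

Theorem \ref{ThmCon} now provides a closed, bounded and connected semialgebraic set $T$ over $R$, containing $z(a)$ and $z(b)$, on which the $h_{j,\epsilon}$ are positive. They are bounded below on $T$ by some positive $\eta\in R$. By the last statement of the theorem, the orders of the coordinates of the points of $T$ have a positive lower bound. So $h_j\ge\eta$ on $T$, by (\ref{eqMin}).

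In case 1), set $T'=T$. In case 2), the first coordinate is nonnegative on $T$, and we set
$$
T'=\{q\in R^3\mid(q_1^2+q_2^2,q_3)\in T\}.
$$
This is a continuous semialgebraic image of the product of $T$ with a circle. In both cases, $T'$ is a connected semialgebraic set which contains $y(a)$ and $y(b)$. There is a rational $\delta>0$ such that all coordinates of its points have order at least $\delta$.

Write $x=\Phi(y)$ for the formal change of coordinates. Since the $\varepsilon_j$ are units, we have that
\begin{equation}\label{eqBound}
\nu\big(g_j(\Phi(q))\big)\le\nu(\eta)\quad\mbox{for all }q\in T'\mbox{ and all }j.
\end{equation}

\medskip
\textit{Finally, we return to polynomial coordinates.} Choose an integer $K$ with $K\delta>\nu(\eta)$. Let $\Psi$ be the polynomial map obtained from $\Phi$ by deleting the terms of degree at least $K$. For $q\in T'$, every point $q'$ of the line segment from $\Phi(q)$ to $\Psi(q)$ differs from $\Phi(q)$ by a vector of order at least $K\delta$. Thus
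$$
\nu\big(g_j(q')-g_j(\Phi(q))\big)\ge K\delta>\nu(\eta),
$$
and $g_j(q')\ne0$ by (\ref{eqBound}).

It follows that $S_R$ contains the union of $\Psi(T')$ with the segment from $a=\Phi(y(a))$ to $\Psi(y(a))$ and the segment from $b=\Phi(y(b))$ to $\Psi(y(b))$. This union is semialgebraic and connected, and it contains $a\in P_R$ and $b\in Q_R$. Thus $P=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We check the hypothesis of Proposition \ref{PropMad} for a pair $\alpha,\beta$, with separating ideal $J$. If $J=A$, it is empty. If $\sqrt J$ has height at most two, it holds by Theorem \ref{ThmLSS}.

In the remaining case, $\sqrt J$ is the ideal of a point $p\in\RR^3$, by 4) of Lemma \ref{LemSep}. By 2) of that lemma, $\alpha$ and $\beta$ are infinitely close to $p$. If $g(p)\ne0$, they both lie in a ball on which $g$ has no zero. If $p$ is a toral point, the hypothesis holds by Theorem \ref{ThmThree}. Taking $X=\Sper A$, we obtain the second statement of the theorem.

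For the first statement, let $p$ be a toral point. Let $X$ be the set of points of $\Sper A$ which lie in every ball centered at $p$. It is closed in the constructible topology. If $\alpha,\beta\in X$, then a polynomial which does not vanish at $p$ has the same nonzero sign at both, so $J$ is contained in the ideal of $p$. The preceding discussion thus applies to all pairs in $X$. By Proposition \ref{PropMad}, $f$ is sup-inf definable on a semialgebraic set in which all points of $X$ lie. By compactness, this set contains a ball centered at $p$.
\end{proof}

\begin{Corollary}\label{CorEuler}
Suppose that $f$ is piecewise polynomial on $\RR^3$, with wall polynomial $g$. Suppose that at each real zero $p$ of $g$, one of the following holds.
\begin{enumerate}
\item[1)] Some logarithmic vector field does not vanish at $p$.
\item[2)] The polynomial $g$ belongs to the ideal generated by its partial derivatives in the local ring of $p$.
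\item[3)] In some complex formal coordinates at $p$, the polynomial $g$ is a unit times a series which is homogeneous for a nonzero vector of weights.
\end{enumerate}
Then $f$ is sup-inf definable on $\RR^3$.
\end{Corollary}

\begin{proof}
We show that $p$ is a toral point. In case 1), let $\xi$ be such a vector field. Choose an affine linear function $\ell$ with $\ell(p)=0$ and $\xi(\ell)(p)\ne0$. Then $\ell\xi$ is logarithmic and vanishes at $p$, and its linear part has the eigenvalue $\xi(\ell)(p)$.

In case 2), there is a polynomial vector field $\xi$ with $\xi(g)=\theta g$ and $\theta(p)\ne0$. By case 1), we may assume that $\xi$ vanishes at $p$. The initial form of $g$ at $p$ is then an eigenvector of the linear part of $\xi$, with eigenvalue $\theta(p)$. So this linear part is not nilpotent.

Case 3) follows from Remark \ref{RemFormal}, applied to the Euler vector field of the weights.
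\end{proof}

\begin{Example}
The Pierce--Birkhoff conjecture holds for every piecewise polynomial function on $\RR^3$ which has a wall polynomial $g$ of one of the following types.
\begin{enumerate}
\item[1)] Each real singular point of the complex surface $g=0$ is an isolated singularity with equal Milnor and Tjurina numbers, a normal crossing, a pinch point, a point of a cuspidal edge or a swallowtail.
\item[2)] We have $g=G(x^2+y^2,z)$, where $G$ is an arbitrary polynomial.
\end{enumerate}
\end{Example}

In 1), equality of the Milnor and Tjurina numbers is condition 2) of Corollary \ref{CorEuler}. The other singularities, as well as the smooth points, satisfy condition 3). In 2), the vector field $x\partial_y-y\partial_x$ is logarithmic. It does not vanish off the axis, and at the points of the axis its linear part has the eigenvalues $i$, $-i$ and $0$.

\begin{thebibliography}{LMSS2}

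\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real algebraic geometry}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 36, Springer, 1998.

\bibitem[BP]{BP} G. Birkhoff and R. S. Pierce, Lattice-ordered rings, An. Acad. Brasil. Ci. 28 (1956), 41--69.

\bibitem[D1]{D1} C. N. Delzell, On the Pierce--Birkhoff conjecture over ordered fields, Rocky Mountain J. Math. 19 (1989), 651--668.

\bibitem[D2]{D2} C. N. Delzell, Extension of the two-variable Pierce--Birkhoff conjecture to generalized polynomials, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), no. S1, 37--56.

\bibitem[HI]{HI} M. Henriksen and J. R. Isbell, Lattice-ordered rings and function rings, Pacific J. Math. 12 (1962), 533--565.

\bibitem[LLR]{LLR} Z. Lai, L.-H. Lim and J. Ren, Pierce--Birkhoff conjecture is false, arXiv:2609.10420, 2026.

\bibitem[LMSS1]{LMSS1} F. Lucas, J. Madden, D. Schaub and M. Spivakovsky, On connectedness of sets in the real spectra of polynomial rings, Manuscripta Math. 128 (2009), 505--547.

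\bibitem[LMSS2]{LMSS2} F. Lucas, J. Madden, D. Schaub and M. Spivakovsky, Approximate roots of a valuation and the Pierce--Birkhoff conjecture, Ann. Fac. Sci. Toulouse Math. (6) 21 (2012), 259--342.

\bibitem[LSS]{LSS} F. Lucas, D. Schaub and M. Spivakovsky, On the Pierce--Birkhoff conjecture, J. Algebra 435 (2015), 124--158; arXiv:1207.6463.

\bibitem[Md]{Md} J. J. Madden, Pierce--Birkhoff rings, Arch. Math. 53 (1989), 565--570.

\bibitem[Ma1]{Ma1} L. Mah\'e, On the Pierce--Birkhoff conjecture, Rocky Mountain J. Math. 14 (1984), 983--985.

\bibitem[Ma2]{Ma2} L. Mah\'e, On the Pierce--Birkhoff conjecture in three variables, J. Pure Appl. Algebra 211 (2007), 459--470.

\bibitem[S]{S} K. Saito, Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, Invent. Math. 14 (1971), 123--142.

\bibitem[W]{W} S. Wagner, On the Pierce--Birkhoff conjecture for smooth affine surfaces over real closed fields, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), no. S1, 221--242.

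\end{thebibliography}

\end{document}
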